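\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\I}{\mathds{1}}
\newcommand{\Ee}{\operatorname{\mathds{E}}}
\newcommand{\Pp}{\operatorname{\mathds{P}}}
\newcommand{\R}{\mathds{R}}
\newcommand{\uni}{\mathds{S}}
\DeclareMathOperator{\diver}{div}

\title[Stable processes with inert drift]{A short proof of unique stationarity for stable processes with inert drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burdzy, Kulczycki and Schilling showed that a stable process on the circle, together with its inert drift, has exactly one stationary distribution, namely the uniform law times the standard normal law. We give a short proof of this theorem which uses neither generators nor a support theorem. It requires a $C^3$ potential in place of a $C^5$ one.
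\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Our aim is to give a short and elementary proof of the main theorem of Burdzy, Kulczycki and Schilling \cite{BKS}. We first recall the theorem and its background, and then explain the method.

Let $X$ be a symmetric $\alpha$-stable L\'evy process, $0<\alpha<2$, and let $W$ be a non-constant $2\pi$-periodic function. The model is the system
\begin{align}
    dY_t &= dX_t + W'(Y_t)S_t\,dt, \label{eqY}\\
    dS_t &= W''(Y_t)\,dt. \label{eqS}
\end{align}
Put $Z_t=e^{iY_t}$. According to \cite[Theorems 2.11 and 2.12]{BKS}, if $W\in C^5$ then the product of the uniform law on the circle and the standard normal law is stationary for $(Z,S)$, and no other distribution is. Theorems \ref{stat} and \ref{uniq} below prove both statements for all $\alpha\in(0,2)$ and all non-constant periodic $W\in C^3$.

The problem goes back to a conjecture of Burdzy and White \cite[Example 3.7]{BW}. Gaussian product measures also occur for the diffusions with inert drift of Bass, Burdzy, Chen and Hairer \cite{BBCH}, and for the jump processes with memory of \cite{BKS2}. Bena\"im and Gauthier \cite{BG} treat a closely related system on a compact manifold, driven by Brownian motion, by means of a H\"ormander-type condition. For \eqref{eqY}--\eqref{eqS} we know of no earlier proof other than that of \cite{BKS}.

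In that proof, stationarity is obtained by computing the generator and showing that $C_c^2$ is a core, which takes estimates for two derivatives of the stochastic flow. For uniqueness, the process is steered with the help of a support theorem, a lower bound is derived for a density at a stopping time, and the ergodic theorem is applied. None of these steps is needed here.

We obtain stationarity one path of $X$ at a time. The drift preserves the product measure, and so does every rotation of the circle. This use of Liouville's formula is well known for additive noise and divergence-free drift; see \cite{FGP} for Brownian motion and \cite[Lemma 4.6]{BPZZ} for L\'evy noise. A measure-preserving flow interrupted by measure-preserving jumps also underlies randomized Hamiltonian Monte Carlo \cite{BS}.

For uniqueness we work only with null sets. Suppose that from some starting point the process spends no time in a set $A$. Call $s$ a good level if this is so from almost every point of the circle at height $s$. The jumps of $X$ force $S_t$ to be good for almost all $t$. Since $S$ is Lipschitz, almost every level that it crosses is good. From a good level, $S$ can move a little way up and a little way down. Hence almost all levels are good, and it follows that $A$ is null.

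Two ideas in this argument come from the uniqueness proof in \cite{BKS}: a jump of size in $(2\pi,4\pi)$ spreads $Z$ over the circle, and $S$ is moved by keeping $Y$ where $W''$ has a fixed sign. Random jump times are also a familiar source of absolute continuity for piecewise deterministic processes, see \cite{BH}. The passage from irreducibility to uniqueness is classical; see \cite{MT}, or \cite{Att} for a recent account. Our contribution is the null-set argument of Section \ref{sec3}, which needs control of the process only over one short time interval.

\subsection{Notation}
The following symbols are used throughout.

\medskip
\begin{center}
\begin{footnotesize}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|p{10cm}}
$\uni$, $E$ & the unit circle, with arc length $dz$, and the cylinder $\uni\times\R$;\\ \hline
$\Pi$ & the probability measure $(2\pi)^{-3/2}e^{-s^2/2}\,dz\,ds$ on $E$;\\ \hline
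$\nu$ & the L\'evy measure $\calA_\alpha|u|^{-1-\alpha}\,du$ of $X$, where $\calA_\alpha>0$ is a constant;\\ \hline
$b(y,s)$ & the drift $\big(W'(y)s,\,W''(y)\big)$;\\ \hline
$K$ & $\|W'\|_\infty+\|W''\|_\infty$;\\ \hline
$\theta_t\omega$ & the shifted path $r\mapsto\omega_{t+r}-\omega_t$.
\end{tabular}
\end{footnotesize}
\end{center}

\medskip\noindent
For subsets of $\R$, the words ``null'' and ``almost every'' refer to Lebesgue measure.

\section{A stable process with a measure-preserving drift}\label{sec2}

Fix a non-constant function $V:\uni\to\R$ such that $W(y)=V(e^{iy})$ is of class $C^3$, and assume that $X_0=0$. By a \emph{path} we mean a c\`adl\`ag function $\omega:[0,\infty)\to\R$ with $\omega_0=0$. With a path in place of $X$, the system \eqref{eqY}--\eqref{eqS} reads
\begin{equation}\label{ode}
    (Y_t,S_t)=(y+\omega_t,\,s)+\int_0^t b(Y_r,S_r)\,dr,\qquad t\ge0.
\end{equation}
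Since $|W''|\le K$, the component $S$ of any solution is Lipschitz with constant $K$.

\begin{lemma}\label{flow}
For every $(y,s)\in\R^2$ and every path $\omega$, equation \eqref{ode} has a unique c\`adl\`ag solution. Its value at time $t$ is a measurable function of $(y,s,\omega|_{[0,t]})$, and it is continuous in $\omega$ for uniform convergence on $[0,t]$.
\end{lemma}

\begin{proof}
Up to time $t$, all solutions and all Picard iterates started from the constant $(y,s)$ stay in the strip $\R\times[s-Kt,\,s+Kt]$. On this strip $b$ is bounded and Lipschitz, with constant $L$, say. So the iterates converge uniformly on $[0,t]$ to a solution, which inherits their measurability. By Gronwall's inequality, solutions for two paths $\omega,\omega'$ differ on $[0,t]$ by at most $e^{Lt}\sup_{r\le t}|\omega_r-\omega'_r|$. This gives uniqueness and continuity.
\end{proof}

As $b$ is periodic in $y$, adding $2\pi$ to $y$ adds $2\pi$ to $Y$ and leaves $S$ unchanged. Thus $\Phi^\omega_t(e^{iy},s):=(e^{iY_t},S_t)$ defines a map of $E$ into itself. Uniqueness also gives
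\begin{equation}\label{cocycle}
    \Phi^\omega_{t+r}=\Phi^{\theta_t\omega}_r\circ\Phi^\omega_t.
\end{equation}
The process started at $x\in E$ is $(Z_t,S_t)=\Phi^X_t(x)$. We indicate the starting point by writing $\Pp^x$ and $\Ee^x$, and we put $P_t(x,A)=\Pp^x((Z_t,S_t)\in A)$.

\begin{corollary}\label{markov}
The process $(Z,S)$ has the strong Markov property.
\end{corollary}

\begin{proof}
If $\tau$ is a finite stopping time, then $\theta_\tau X$ has the law of $X$ and is independent of the past up to time $\tau$, see \cite[Section I.2]{Ber}. Now use \eqref{cocycle}.
\end{proof}

\begin{proposition}\label{pathwise}
For every path $\omega$ and every $t\ge0$, the map $\Phi^\omega_t$ preserves $\Pi$.
\end{proposition}

\begin{proof}
First let $\omega\equiv0$. The $C^1$ vector field $b$ is complete, because Lemma \ref{flow} also applies to $-W$. So $\Phi^0_t$ is a $C^1$ diffeomorphism of $E$. By Liouville's formula \cite[Section V.3]{Har}, its Jacobian at $(e^{iy},s)$ is
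$$
    \exp\int_0^t\diver b(Y_r,S_r)\,dr
    =\exp\int_0^t S_r\,W''(Y_r)\,dr
    =\frac{e^{-s^2/2}}{e^{-S_t^2/2}},
$$
where the last equality holds because $W''(Y_r)\,dr=dS_r$. By the change of variables formula, $\Phi^0_t$ preserves $\Pi$.

Next let $\omega$ be a step function with finitely many jumps in $[0,t]$. Then $\Phi^\omega_t$ is a finite composition of maps $\Phi^0_r$ and rotations $(z,s)\mapsto(e^{iu}z,s)$, so it preserves $\Pi$.

Finally, every path is a uniform limit on $[0,t]$ of such step functions. By Lemma \ref{flow} and bounded convergence, the identity $\int f\circ\Phi^\omega_t\,d\Pi=\int f\,d\Pi$ for bounded continuous $f$ passes to the limit.
\end{proof}

\begin{theorem}\label{stat}
The measure $\Pi$ is stationary for $(Z,S)$.
\end{theorem}

\begin{proof}
By Fubini's theorem and Proposition \ref{pathwise},
$$
    \Pi P_t(A)=\Ee\big[\Pi\big((\Phi^X_t)^{-1}A\big)\big]=\Pi(A)
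$$
for all Borel sets $A\subset E$ and all $t\ge 0$.
\end{proof}

For a Borel set $A\subset E$, the expected time spent in $A$ is
$$
    U(x,A)=\int_0^\infty P_t(x,A)\,dt\in[0,\infty].
$$
It is a Borel function of $x$. If $\mu$ is a finite \emph{invariant} measure, that is, $\mu P_t=\mu$ for all $t$, then $\int U(x,A)\,\mu(dx)=\int_0^\infty\mu(A)\,dt$. Therefore
\begin{equation}\label{null}
    \mu(A)=0\quad\iff\quad U(x,A)=0\ \text{ for $\mu$-almost all } x.
\end{equation}

\begin{proposition}\label{irred}
If $U(x,A)=0$ for some $x\in E$, then $\Pi(A)=0$.
\end{proposition}

We prove this in Section \ref{sec3}. It gives the main result at once.

\begin{theorem}\label{uniq}
The process $(Z,S)$ has no stationary distribution other than $\Pi$.
\end{theorem}

\begin{proof}
Suppose that $\mu\ne\Pi$ is a stationary distribution, and let $\sigma^+-\sigma^-$ be the Jordan decomposition of $\sigma=\mu-\Pi$. Both parts are non-zero, since $\sigma(E)=0$. From $\sigma^+P_t\ge0$ and $\sigma^+P_t\ge\sigma P_t=\sigma$ we get $\sigma^+P_t\ge\sigma^+$. The total masses agree, so $\sigma^+$ is invariant, and hence so is $\sigma^-$.

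Choose a Borel set $A$ with $\sigma^+(A)=\sigma^-(A^c)=0$. By \eqref{null}, each of the functions $U(\cdot,A)$ and $U(\cdot,A^c)$ vanishes somewhere. Proposition \ref{irred} gives $\Pi(A)=\Pi(A^c)=0$, which is impossible.
\end{proof}

\begin{remark}
The proof of Theorem \ref{stat} works for every L\'evy process $X$. The proof of Theorem \ref{uniq} uses one further property: the L\'evy measure dominates a positive multiple of Lebesgue measure on some interval of length $2\pi$ at positive distance from $0$. Symmetry and scaling play no role. Our uniqueness argument does not cover Brownian motion or arbitrary symmetric jump measures of full support, two extensions mentioned in \cite[Remark 2.13]{BKS}.
\end{remark}

\section{Zeros of $U(\cdot,A)$}\label{sec3}

This section contains the proof of Proposition \ref{irred}. We use the compensation formula for the jumps $\Delta X_t=X_t-X_{t-}$, see \cite[Sections O.5 and I.1]{Ber}. It states that for every non-negative predictable random function $H(t,u)$,
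\begin{equation}\label{comp}
    \Ee\sum_{t>0:\,\Delta X_t\ne0}H(t,\Delta X_t)=\Ee\int_0^\infty\!\!\int_\R H(t,u)\,\nu(du)\,dt.
\end{equation}

Fix a Borel set $A\subset E$ and put
$$
    g(x)=U(x,A),\qquad G(s)=\int_\uni g(z,s)\,dz,\qquad B=\{s\in\R: G(s)=0\}.
$$
The Borel set $B$ is the set of good levels from the introduction.

\begin{lemma}\label{range}
Suppose that $g(x)=0$. Then, $\Pp^x$-a.s., we have $S_t\in B$ for almost every $t$, and the set $\{S_t:t\ge0\}\setminus B$ is null.
\end{lemma}

\begin{proof}
Let $\tau_1<\tau_2<\dots$ be the times at which $\Delta X_t\in I:=(2\pi,4\pi)$. They are a.s.\ finite stopping times, since $0<\nu(I)<\infty$. By Corollary \ref{markov},
$$
    \Ee^x g(Z_{\tau_k},S_{\tau_k})=\Ee^x\int_{\tau_k}^\infty\I_A(Z_t,S_t)\,dt\le g(x)=0.
$$
We have $Z_t=e^{i\Delta X_t}Z_{t-}$, and $S$ is continuous. Apply \eqref{comp} to the predictable function $H(t,u)=\I_I(u)\,g(e^{iu}Z_{t-},S_t)$. On $I$ the density of $\nu$ is at least $c:=\calA_\alpha(4\pi)^{-1-\alpha}$, so
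\begin{align*}
    0=\Ee^x\sum_{k\ge1}g(Z_{\tau_k},S_{\tau_k})
    &=\Ee^x\int_0^\infty\!\!\int_I g(e^{iu}Z_{t-},S_t)\,\nu(du)\,dt\\
    &\ge c\,\Ee^x\int_0^\infty G(S_t)\,dt.
\end{align*}
Hence $N=\{t\ge0:S_t\notin B\}$ is a.s.\ null. The set $\{S_t:t\ge0\}\setminus B$ is the image of $N$ under the Lipschitz function $t\mapsto S_t$, so it is a.s.\ null as well.
\end{proof}

\begin{lemma}\label{spread}
For every $R>0$ there is $\delta>0$ such that $[s-\delta,s+\delta]\setminus B$ is null for all $s\in B\cap[-R,R]$.
\end{lemma}

\begin{proof}
Since $W$ is periodic and not constant, $W''$ has mean zero over a period and is not identically zero. So there are $a_+,a_-\in\R$ and $\eps>0$ such that
$$
    W''\ge\eps\ \text{ on }[a_+-3\eps,\,a_++3\eps],\qquad
    W''\le-\eps\ \text{ on }[a_--3\eps,\,a_-+3\eps].
$$
As $X$ is right-continuous and $X_0=0$, we can choose $h\in(0,1]$ so small that $K(R+K)h\le\eps$ and the event $F=\{\sup_{t\le h}|X_t|\le\eps\}$ has positive probability. Put $\delta=\eps h$.

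Let $s\in B\cap[-R,R]$. Then $g(e^{iy},s)=0$ for almost every $y$, and in particular for some $y$ with $|y-a_+|\le\eps$. Start the process at $(y,s)$. For $t\le h$ we have $|S_t|\le R+K$, and so, on $F$,
$$
    |Y_t-a_+|\le|y-a_+|+|X_t|+K(R+K)h\le3\eps.
$$
Thus $S_h\ge s+\delta$ on $F$, and the range of $S$ contains $[s,s+\delta]$ with positive probability. By Lemma \ref{range}, the non-random set $[s,s+\delta]\setminus B$ is null. The same argument with $a_-$ applies to $[s-\delta,s]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{irred}]
Suppose that $g$ vanishes at some point. By Lemma \ref{range} there is a point $s_0\in B$. Fix $R>|s_0|$ and take $\delta$ from Lemma \ref{spread}. From any point of $B\cap[-R,R]$ we can reach another point of $B$, in either direction, by a step of length between $\delta/2$ and $\delta$. Stepping from $s_0$ in both directions until we leave $[-R,R]$, we find finitely many points $s_j\in B\cap[-R,R]$ such that the intervals $[s_j-\delta,s_j+\delta]$ cover $[-R,R]$. Hence $[-R,R]\setminus B$ is null.

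Since $R$ can be arbitrarily large, $G=0$ almost everywhere, and so $g=0$ $\Pi$-almost everywhere. By Theorem \ref{stat} and \eqref{null}, $\Pi(A)=0$.
\end{proof}

\end{document}
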